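\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On a Counting Proof of Villani's Conjecture\\ for the Kac Master Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the entropy production of Kac's $N$ particle model is at most $2/(N-1)$. This bound was recently obtained by Gao, Wang and Xia, and it contains Einav's earlier estimate. Our test density depends only on the number of particles needed to carry nearly all the energy. A collision raises that number by at most one, and this observation reduces the problem to comparing $N$ powers of a small parameter.
\end{abstract}

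\tableofcontents

\section{Introduction}

Kac \cite{Kac} modelled a spatially homogeneous gas by $N\geq2$ one dimensional velocities that collide in random pairs. The vector $v=(v_1,\dots,v_N)$ lies on the sphere $\mathbb{S}^{N-1}(\sqrt N)$, whose uniform probability measure we denote by $\sigma$. Its density with respect to $\sigma$ solves the master equation
\[
\frac{\partial F}{\partial t}=-N(I-Q)F,\qquad
Q\phi(v)=\binom N2^{-1}\sum_{i<j}\frac1{2\pi}\int_0^{2\pi}\phi\left(R_{i,j}(\vartheta)v\right)d\vartheta ,
\]
where $R_{i,j}(\vartheta)$ rotates $(v_i,v_j)$ by the angle $\vartheta$ and fixes the other coordinates. Rotations preserve $\sigma$ and $R_{i,j}(\vartheta)^{-1}=R_{i,j}(-\vartheta)$, so $Q$ is self-adjoint on $L^2(\sigma)$.

In $L^2(\sigma)$, solutions approach the constant $1$ at a rate that is bounded below uniformly in $N$. This was shown by Janvresse \cite{Jan}, and Carlen, Carvalho and Loss \cite{CCL} found the exact rate. For the entropy the situation is different. Put
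\[
H_N(F)=\int F\log F\,d\sigma,\qquad D_N(F)=\left\langle \log F,N(I-Q)F\right\rangle ,
\]
so that $dH_N/dt=-D_N$ along solutions. The \emph{entropy production} is
\[
\Gamma_N=\inf\frac{D_N(F)}{H_N(F)},
\]
where $F$ ranges over the probability densities that are symmetric under permutations of the coordinates and satisfy $0<H_N(F)<\infty$.

Villani \cite{Vil} obtained the lower bound $\Gamma_N\geq2/(N-1)$ (see also \cite{CS}) and conjectured that $1/N$ is the true order. Carlen, Carvalho, Le Roux, Loss and Villani \cite{CCLLV} showed that $\Gamma_N$ tends to zero. Einav \cite{Ein} then proved that for each $0<\beta<\frac16$ there is a constant $C_\beta$ such that
\begin{equation}\label{eq:einav}
\Gamma_N\leq\frac{C_\beta\log N}{N^{1-2\beta}} .
\end{equation}
Both works restrict a product of Gaussian mixtures to the sphere and control its normalization by a local central limit theorem. In 2026, Gao, Wang and Xia \cite{GWX} settled the conjecture by showing that $\Gamma_N=2/(N-1)$.

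The purpose of this paper is to give a simpler proof of these upper bounds.

\begin{thm*}
For every $N\geq2$ we have $\Gamma_N\leq2/(N-1)$. In particular, \eqref{eq:einav} holds for all $N\geq2$ and $0<\beta<\frac16$, with $C_\beta=6$.
\end{thm*}

\noindent(This is Theorem \ref{thm:main} in Section \ref{sec:entropy}.)

The closest earlier argument is the shorter of the two proofs in \cite{GWX}, which uses densities proportional to $\prod_i(a+v_i^2)^{-q}$. Our proof has the same outline, and that outline is due to \cite{GWX}: keep $N$ fixed, concentrate the density near the coordinate axes, and finally let an exponent decrease to its critical value. Concentration near an axis was used earlier, for a different entropy inequality, by Carlen, Lieb and Loss \cite{CLL}.

What changes is the test function, and with it the work needed to evaluate the ratio. In \cite{GWX} the sphere is cut into $2N$ patches, each patch is rescaled, and the rescaled densities are shown to converge. The limits of $H_N$ and $D_N$ are then found by dominated convergence, in the case of $D_N$ jointly in the velocities and the collision angle. We use instead a step function $\eps^{pK}$, where $K(v)$ counts the particles needed to carry nearly all the energy. The normalization and the entropy are then sums of $N$ terms, and $D_N$ is controlled by one pointwise inequality, proved by counting pairs. No chart, limiting density or angular integral has to be computed, and no result from the papers above is used.

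Section \ref{sec:K} introduces $K$ and proves the two facts we need about it. Section \ref{sec:entropy} deduces the theorem. Section \ref{sec:remarks} collects some remarks, and the Appendix contains a computation that is needed only for one of them.

\section{The Function $K(v)$}\label{sec:K}

Let $N\geq2$ and $0<\eps\leq1/\sqrt2$. Say that a set $S\subset\{1,\dots,N\}$ \emph{carries} a point $v$ of the sphere if
\[
\sum_{l\notin S}v_l^2\leq\eps^2N ,
\]
and let $K(v)$ be the smallest size of a set that carries $v$. This is the usual measure of sparsity in best $k$-term approximation \cite{DeV}. The function $K$ is measurable and symmetric. It takes values in $\{1,\dots,N\}$, since the full set always carries $v$ and the empty set never does.

\begin{lem}\label{lem:collision}
At every point of the sphere, $N(Q-I)K\leq2K$.
\end{lem}

\begin{proof}
Let $S$ carry $v$, with $|S|=k=K(v)$, and let $v'=R_{i,j}(\vartheta)v$. If $i$ and $j$ are both in $S$ or both outside it, the energy outside $S$ is unchanged, so $K(v')\leq k$. For the remaining $k(N-k)$ pairs, the set $S\cup\{i,j\}$ has $k+1$ elements and carries $v'$, so $K(v')\leq k+1$. Since $k\geq1$,
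\[
N\left(QK(v)-K(v)\right)\leq N\binom N2^{-1}k(N-k)=2k\,\frac{N-k}{N-1}\leq2k .\qedhere
\]
\end{proof}

The second fact reflects that a point with $K=k$ is close to a coordinate subspace of codimension $N-k$.

\begin{lem}\label{lem:volume}
There are constants $c,C>0$, depending only on $N$, such that
\[
\sigma(K=1)\geq c\,\eps^{N-1},\qquad \sigma(K=k)\leq C\eps^{N-k}\quad(1\leq k\leq N).
\]
\end{lem}

\begin{proof}
Let $a_k$ be the measure of the set of points carried by $\{1,\dots,k\}$. Then $a_N=1$, and by symmetry
\begin{equation}\label{eq:union}
\sigma(K=1)\geq a_1,\qquad\sigma(K=k)\leq\binom Nk a_k .
\end{equation}
Let $k<N$. The measure $\sigma$ is the law of $\sqrt N g/|g|$ for a standard Gaussian vector $g$, so $\frac1N\sum_{l>k}v_l^2$ has the beta distribution with parameters $\frac{N-k}2$ and $\frac k2$. That is,
\begin{equation}\label{eq:beta}
a_k=\frac1{B\left(\frac{N-k}2,\frac k2\right)}\int_0^{\eps^2}t^{\frac{N-k}2-1}(1-t)^{\frac k2-1}\,dt .
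\end{equation}
As $t\leq\frac12$, the factor $(1-t)^{k/2-1}$ lies between $2^{-N}$ and $\sqrt2$. Hence $a_k/\eps^{N-k}$ lies between two positive constants that depend only on $N$.
\end{proof}

\section{The Upper Bound on the Entropy Production}\label{sec:entropy}

By Lemma \ref{lem:volume}, each additional energetic particle gains at most a factor of order $1/\eps$ in volume. We charge slightly more than that for it. For $p>1$ define
\[
F=\frac{\eps^{pK}}Z,\qquad Z=\int\eps^{pK}d\sigma .
\]
This is a symmetric probability density, bounded above and away from zero. With the notation
\[
L=\log\frac1\eps,\qquad m=\int KF\,d\sigma ,
\]
we have
\begin{equation}\label{eq:logF}
\log F=-\log Z-pLK,\qquad H_N(F)=-\log Z-pLm .
\end{equation}
We treat the denominator of the ratio $D_N(F)/H_N(F)$ first, and then its numerator.

\begin{lem}\label{lem:denominator}
For fixed $N$ and $p>1$, we have $m\to1$ and $H_N(F)/L\to N-1$ as $\eps\to0$.
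\end{lem}

\begin{proof}
Put $w_k=\eps^{pk}\sigma(K=k)$, so that $Z=\sum_{k=1}^Nw_k$ and $m=\sum_{k=1}^Nkw_k/Z$. By Lemma \ref{lem:volume},
\[
c\leq\frac{w_1}{\eps^{N-1+p}}\leq C,\qquad
\frac{w_k}{w_1}\leq\frac Cc\,\eps^{(p-1)(k-1)}\longrightarrow0\quad(k\geq2).
\]
Therefore $m\to1$ and $-\log Z=(N-1+p)L+O(1)$. Now use \eqref{eq:logF}.
\end{proof}

\begin{lem}\label{lem:numerator}
For all $N$, $\eps$ and $p$ as above, $D_N(F)\leq2pLm$.
\end{lem}

\begin{proof}
The operator $I-Q$ is self-adjoint and annihilates constants. So \eqref{eq:logF} and Lemma \ref{lem:collision} give
\[
D_N(F)=\left\langle N(I-Q)\log F,F\right\rangle=pL\left\langle N(Q-I)K,F\right\rangle\leq2pLm .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
For every $N\geq2$ and every $0<\beta<\frac16$,
\[
\Gamma_N\leq\frac2{N-1}\leq\frac{6\log N}{N^{1-2\beta}} .
\]
\end{thm}

\begin{proof}
Fix $N$ and $p>1$. By Lemmas \ref{lem:denominator} and \ref{lem:numerator}, for small $\eps$ we have $0<H_N(F)<\infty$ and
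\[
\Gamma_N\leq\frac{2pm}{H_N(F)/L}\underset{\eps\to0}{\longrightarrow}\frac{2p}{N-1}.
\]
Letting $p\downarrow1$ gives the first inequality. The second holds because $2/(N-1)\leq4/N$ and $4<6\log2$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Villani's lower bound shows that the constant $2/(N-1)$ cannot be improved, so nothing was lost by using only inequalities. The factor $k(N-k)/(N-1)$ of Lemma \ref{lem:collision} also occurs in the second proof in \cite{GWX}. There it arises in a limit, with $k$ the number of wide components in a Gaussian mixture.

Lemma \ref{lem:collision} was proved for each angle separately. Theorem \ref{thm:main} therefore holds, with the same proof, when the uniform law of $\vartheta$ is replaced by any even probability law.

The jumps of $F$ are harmless. Running the heat flow on the sphere for a short time gives smooth symmetric densities that obey the same upper and lower bounds as $F$ and converge to it in $L^2(\sigma)$. Their values of $H_N$ and $D_N$ then converge to those of $F$.

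Finally, in our proof, as in \cite{GWX}, the entropy tends to infinity while $N$ is fixed, whereas the densities in \cite{Ein} satisfy $H_N/N\to\frac12\log2$. The definition of $\Gamma_N$ imposes no such restriction, but our family can meet it too. The Appendix gives a choice of $\eps$ and $p$ with the same limiting entropy per particle and with $D_N/H_N=O(\log N/N)$. We do not know whether the logarithm can be removed when the entropy is required to be of order $N$.

\appendix

\section{A Computation for Entropy of Order $N$}

The following lemma is not used in the proof of Theorem \ref{thm:main}.

\begin{lem}
Take $\eps^2=\frac12$ and choose $p$ so that $\eps^p=N^{-5}$. Then, as $N\to\infty$,
\[
H_N(F)=\frac{\log2}2\,N+O(\log N),\qquad D_N(F)\leq(10+o(1))\log N .
\]
\end{lem}

\begin{proof}
Euler's gamma function satisfies $(\log\Gamma)'(x)\leq\log x$, and $\Gamma(k/2)\geq\sqrt\pi/2$ for integers $k\geq1$. Hence $1/B\left(\frac{N-k}2,\frac k2\right)\leq\frac2{\sqrt\pi}(N/2)^{k/2}$ for $k<N$. Also $B\left(\frac{N-1}2,\frac12\right)\leq B\left(\frac12,\frac12\right)=\pi$. So \eqref{eq:beta} gives
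\[
a_1\geq\frac{2^{-N/2}}{2N},\qquad a_k\leq4N^{k/2}\,2^{-N/2},
\]
and the second bound also holds for $a_N=1$. By \eqref{eq:union}, the weights $w_k=N^{-5k}\sigma(K=k)$ satisfy
\[
w_1\geq\tfrac12N^{-6}\,2^{-N/2},\qquad w_k\leq4N^{-7k/2}\,2^{-N/2}\quad(1\leq k\leq N).
\]
It follows that $\sum_{k\geq2}kw_k/w_1=O(1/N)$. Thus $m\to1$ and $-\log Z=\frac N2\log2+O(\log N)$. Since $pL=5\log N$, the two claims follow from \eqref{eq:logF} and Lemma \ref{lem:numerator}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} P. Caputo and J. Salez, \emph{Entropy factorization via curvature}, arXiv:2407.13457 (2024).

\bibitem{CCLLV} E. A. Carlen, M. C. Carvalho, J. Le Roux, M. Loss and C. Villani, \emph{Entropy and chaos in the Kac model}, Kinet. Relat. Models \textbf{3} (2010), 85--122.

\bibitem{CCL} E. A. Carlen, M. C. Carvalho and M. Loss, \emph{Determination of the spectral gap for Kac's master equation and related stochastic evolution}, Acta Math. \textbf{191} (2003), 1--54.

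\bibitem{CLL} E. A. Carlen, E. H. Lieb and M. Loss, \emph{A sharp analog of Young's inequality on $S^N$ and related entropy inequalities}, J. Geom. Anal. \textbf{14} (2004), 487--520.

\bibitem{DeV} R. A. DeVore, \emph{Nonlinear approximation}, Acta Numer. \textbf{7} (1998), 51--150.

\bibitem{Ein} A. Einav, \emph{On Villani's conjecture concerning entropy production for the Kac master equation}, Kinet. Relat. Models \textbf{4} (2011), 479--497; arXiv:1009.3237.

\bibitem{GWX} F. Gao, S. Wang and X. Xia, \emph{Villani's conjecture for Kac's walk}, arXiv:2609.22675 (2026).

\bibitem{Jan} E. Janvresse, \emph{Spectral gap for Kac's model of Boltzmann equation}, Ann. Probab. \textbf{29} (2001), 288--304.

\bibitem{Kac} M. Kac, \emph{Foundations of kinetic theory}, Proc. Third Berkeley Symposium on Mathematical Statistics and Probability, vol. III, University of California Press, 1956, 171--197.

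\bibitem{Vil} C. Villani, \emph{Cercignani's conjecture is sometimes true and always almost true}, Comm. Math. Phys. \textbf{234} (2003), 455--490.

\end{thebibliography}

\end{document}
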